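\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ft}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs for norming systems of linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cho, Conlon, Lee, Skokan and Versteegen proved that a linear system $L$ over a finite field is determined up to isomorphism by its solution-counting functional $t_L(\cdot)$, that weakly norming systems are variable-transitive, and that the weakly norming systems of rank at most two form a short explicit list. We give simpler, self-contained proofs of all three theorems. The first two come from comparing the coefficients of a single monomial, and the second is obtained in the stronger form that those authors expected: the automorphism group is transitive on the variables. For the third, we show that it is enough to know which columns of $L$ are parallel, and we find this out with two applications of a H\"older-type inequality.
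\end{abstract}

\section{Introduction}

The Gowers uniformity norms~\cite{G01} are built by averaging a product of values of a function over the solutions of a system of linear equations. Most systems do not produce a norm in this way, and it is natural to ask which ones do.

To make this precise, fix a prime power $q$ and write $G=\F_q^n$. An \emph{$m\times k$ system} is a matrix $L\in\F_q^{m\times k}$ of rank $m$, and $\Sol(L)$ is the set of $x=(x_1,\dots,x_k)\in G^k$ with $\sum_j L_{ij}x_j=0$ for all $i$. For $f_1,\dots,f_k,f:G\to\RR$, put
\[
t_L(f_1,\dots,f_k):=\EE_{x\in\Sol(L)}\,f_1(x_1)\cdots f_k(x_k),\qquad
t_L(f):=t_L(f,\dots,f),\qquad \|f\|_L:=|t_L(f)|^{1/k}.
\]
The system is \emph{norming} if $\|\cdot\|_L$ is a norm for every $n\ge1$, and \emph{weakly norming} if $f\mapsto\|\,|f|\,\|_L$ is a norm for every $n\geq1$. As $t_L$ is monotone on non-negative functions, norming systems are weakly norming. Two systems are \emph{isomorphic} if they differ by row operations and a permutation of the columns.

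These notions were introduced by Cho, Conlon, Lee, Skokan and Versteegen~\cite{CCLSV}, following work on graph norms by Hatami~\cite{H10}, Conlon and Lee~\cite{CL17} and Sidorenko~\cite{Sid20}. Their paper has three headline results. The isomorphism theorem \cite[Theorem~4.1]{CCLSV}, an analogue of a theorem of Lov\'asz~\cite{Lov67}, states that the values of $t_L$ on non-negative functions determine $L$. Variable-transitivity \cite[Corollary~4.6]{CCLSV} states that the systems obtained by deleting one variable from a weakly norming system are all isomorphic. The classification \cite[Theorems~5.2 and~5.8]{CCLSV} lists the weakly norming systems of ranks one and two.

The original proof of the isomorphism theorem passes to complex-valued functions by two polarisation identities and then makes a Fourier-analytic count on tensor products. The original classification goes through the Sidorenko property, the parity of the girth, a lower bound for the number of shortest equations of a special (`Schatten') form and a computation with complex phases. We prove all three results without any of these steps. No result of~\cite{CCLSV} is assumed, and the classification is proved in the same way in every characteristic. The paper is arranged as follows.

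\begin{itemize}
\item In Section~\ref{sec:prelim}, we recall two standard tools, with their proofs: Hatami's H\"older-type inequality and the Fourier expansion of $t_L$.

\item In Section~\ref{sec:iso}, we prove the isomorphism theorem by regarding $t_L(f)$ as a polynomial in the values of $f$ and looking at one of its monomials. This idea comes from coding theory. Up to normalisation, the polynomial is the genus-$n$ complete weight enumerator of the code $\ker L$, and such enumerators are known to separate inequivalent codes once the genus reaches the dimension (see, for self-dual codes, \cite[Section~2.1]{N06} and~\cite{NRS06}). Combining the same idea with Sidorenko's perturbation argument~\cite{Sid20}, we show that the automorphism group of a weakly norming system is transitive, which was left open in \cite[Section~4]{CCLSV}.

\item In Section~\ref{sec:rank2}, we prove the classification. The main simplification is that we never have to find the coefficients of the equations. Two weakly norming systems that differ by a rescaling of the columns are isomorphic (Corollary~\ref{cor:rescale}), so only the lines spanned by the columns matter. One short lemma shows that a line containing more than one column contains an even number of them, and another shows that in rank two there are at most three lines.

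\item In Section~\ref{sec:conc}, we note what the method gives in higher rank.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $c_1,\dots,c_k\in\F_q^m$ for the columns of $L$ and $\ker L\subseteq\F_q^k$ for its kernel. We identify $x\in G^k$ with the $n\times k$ matrix whose columns are $x_1,\dots,x_k$. Thus $x\in\Sol(L)$ exactly when every row of $x$ lies in $\ker L$. A \emph{line} always means a one-dimensional subspace.

The first tool, including its proof by tensor powers, is due to Hatami~\cite{H10} for graphs and appears for systems in~\cite[Section~2]{CCLSV}.

\begin{proposition}\label{prop:holder}
If $L$ is weakly norming, then
\begin{equation}\label{eq:holder}
|t_L(f_1,\dots,f_k)|\le\prod_{j=1}^k\|f_j\|_L
\end{equation}
for all non-negative $f_1,\dots,f_k$. If $L$ is norming, then \eqref{eq:holder} holds for all real-valued functions. Conversely, if \eqref{eq:holder} holds for all $n$ and all non-negative functions, and each row of $L$ sums to zero, then $L$ is weakly norming.
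\end{proposition}

\begin{proof}
For the first two claims, we may assume that no $f_j$ is zero and normalise so that $\|f_j\|_L=1$. For even $N$, define $F_j$ on $G^N$ by $F_j(y_1,\dots,y_N)=f_j(y_1)\cdots f_j(y_N)$. Then $t_L(F_{j_1},\dots,F_{j_k})=t_L(f_{j_1},\dots,f_{j_k})^N\ge0$ for all $j_1,\dots,j_k$. By multilinearity and the triangle inequality,
\[
t_L(f_1,\dots,f_k)^N\le t_L(F_1+\dots+F_k)\le(\|F_1\|_L+\dots+\|F_k\|_L)^k=k^k.
\]
Letting $N\to\infty$ gives \eqref{eq:holder}.

For the converse, expanding and applying \eqref{eq:holder} to each term gives
\[
t_L(|f+g|)\le t_L(|f|+|g|)\le\big(\|\,|f|\,\|_L+\|\,|g|\,\|_L\big)^k.
\]
Since every constant tuple is a solution, we also have $t_L(|f|)>0$ for $f\neq0$.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_q$ and let $\ft f(\xi)=\EE_{x\in G}f(x)\psi(-\xi\cdot x)$, so that $f(x)=\sum_{\xi\in G}\ft f(\xi)\psi(\xi\cdot x)$. We will define test functions by prescribing $\ft f$. The inversion formula shows that if $\ft f$ is real and even, $\ft f(0)=1$ and $|\ft f(\xi)|\le 1/|G|$ for $\xi\ne0$, then $f$ is real and positive.

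\begin{proposition}\label{prop:fourier}
For every $m\times k$ system $L$,
\begin{equation}\label{eq:fourier}
t_L(f_1,\dots,f_k)=\sum_{A\in\F_q^{n\times m}}\ \prod_{j=1}^k\ft{f_j}(Ac_j).
\end{equation}
\end{proposition}

\begin{proof}
Expand each $f_j$ by the inversion formula. The average of $\psi(\xi_1\cdot x_1+\dots+\xi_k\cdot x_k)$ over $\Sol(L)$ is $1$ if all rows of the matrix $(\xi_1,\dots,\xi_k)$ are orthogonal to $\ker L$, and is $0$ otherwise. The former happens exactly when this matrix equals $AL$ for some $A$, which is then unique.
\end{proof}

\section{The isomorphism theorem}\label{sec:iso}

For a permutation $\pi$ of $[k]$, write $x^\pi=(x_{\pi(1)},\dots,x_{\pi(k)})$. Two $m\times k$ systems $L$ and $M$ are isomorphic exactly when $(\ker L)^\pi=\ker M$ for some $\pi$. If $(\ker L)^\pi=\ker L$, then $\pi$ is an \emph{automorphism} of $L$.

Call $x\in\Sol(L)$ \emph{generic} if its rows span $\ker L$. Generic solutions exist whenever $n\ge k-m$. If $x$ is a generic solution of $L$ and $x^\pi\in\Sol(M)$, then $(\ker L)^\pi\subseteq\ker M$, and equality holds because both spaces have dimension $k-m$.

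\begin{theorem}\label{thm:isom}
Let $L$ and $M$ be $m\times k$ systems and fix any positive integer $n\ge k-m$. Then $L$ and $M$ are isomorphic if and only if $t_L(f)=t_M(f)$ for all $f:\F_q^n\to\RR_{\ge0}$.
\end{theorem}

\begin{proof}
Isomorphic systems clearly have the same functional. Conversely, $t_L(f)$ and $t_M(f)$ are polynomials in the values $f(v)$, $v\in G$. If they agree on the non-negative orthant, then they have the same coefficients. Let $x$ be a generic solution of $L$. The monomial $f(x_1)\cdots f(x_k)$ has a positive coefficient in $t_L$ and hence in $t_M$. This means that $x^\pi\in\Sol(M)$ for some $\pi$, and so $(\ker L)^\pi=\ker M$.
\end{proof}

Marking one factor of the monomial gives transitivity. The first half of the next proof is the argument of~\cite{Sid20} and \cite[Lemma~4.5]{CCLSV}, except that we perturb $f$ by an arbitrary function instead of a constant.

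\begin{theorem}\label{thm:trans}
If $L$ is a weakly norming $m\times k$ system and $i,j\in[k]$, then $L$ has an automorphism $\pi$ with $\pi(j)=i$.
\end{theorem}

\begin{proof}
Take $n=k$ and let $T_i(g,f):=t_L(f,\dots,f,g,f,\dots,f)$, with $g$ in position $i$. For positive $f$, real-valued $g$ and small $|\e|$, inequality \eqref{eq:holder} gives
\[
t_L(f)+\e T_i(g,f)=T_i(f+\e g,f)\le t_L(f+\e g)^{1/k}\,t_L(f)^{1-1/k}.
\]
Equality holds at $\e=0$, so the two sides have the same derivative there. That is, $T_i(g,f)=\frac1k\sum_{l}T_l(g,f)$, which does not depend on $i$. Hence $T_i=T_j$ as polynomials in the values of $g$ and $f$.

Let $x$ be a generic solution of $L$. The monomial $g(x_i)\prod_{l\ne i}f(x_l)$ has a positive coefficient in $T_i$ and hence in $T_j$. This means that $x^\pi\in\Sol(L)$ for some $\pi$ with $\pi(j)=i$, and so $(\ker L)^\pi=\ker L$.
\end{proof}

The system $L\setminus i$ obtained by deleting $x_i$ has as its kernel the projection of $\ker L$ onto the other coordinates. An automorphism with $\pi(j)=i$ therefore gives an isomorphism between $L\setminus i$ and $L\setminus j$, so Theorem~\ref{thm:trans} contains \cite[Corollary~4.6]{CCLSV}.

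Say that $M$ is a \emph{rescaling} of $L$ if its columns are $\lambda_1c_1,\dots,\lambda_kc_k$ for some non-zero $\lambda_j\in\F_q$. The following consequence of Theorem~\ref{thm:isom} is the key to the classification.

\begin{corollary}\label{cor:rescale}
If $L$ and $M$ are weakly norming and $M$ is a rescaling of $L$, then $L$ and $M$ are isomorphic.
\end{corollary}

\begin{proof}
Given $f\ge0$, let $f_j(y)=f(\lambda_j^{-1}y)$. The substitution $y_j=\lambda_jx_j$ shows that $t_M(f)=t_L(f_1,\dots,f_k)$. Since $\Sol(L)$ is closed under scalar multiplication, $t_L(f_j)=t_L(f)$ for each $j$. Thus \eqref{eq:holder} gives $t_M(f)\le t_L(f)$. The reverse inequality holds by symmetry, and Theorem~\ref{thm:isom} applies.
\end{proof}

\section{Weakly norming systems of low rank}\label{sec:rank2}

In rank zero, $t_L(f)=(\EE f)^k$, so $L$ is weakly norming but not norming. To describe the next two ranks, fix $s\geq1$, split the variables into consecutive blocks of length $s$ and let $S_i$ be the alternating sum of the $i$th block, so that $S_1=x_1-x_2+\dots\pm x_s$. Define systems $N_{d,s}$ in $ds$ variables by
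\[
N_{1,s}:\ S_1=0,\qquad\quad N_{2,s}:\ S_1=S_2=0,\qquad\quad N_{3,s}:\ S_1=S_2=S_3.
\]
In matrix form, the $i$th block of $N_{d,s}$ has columns $v_i,-v_i,v_i,\dots$, where $v_1=1$ if $d=1$, and $v_1=(1,0)^T$, $v_2=(0,1)^T$, $v_3=(-1,-1)^T$ otherwise.

\begin{theorem}\label{thm:class}
A system of rank one or two is weakly norming if and only if it is isomorphic either to $N_{3,1}$, that is, to $x_1=x_2=x_3$, or to $N_{d,s}$ with $d\in\{1,2,3\}$ and $s$ even. Of these systems, the norming ones are those with $d\le2$.
\end{theorem}

For even $s$, the systems $N_{1,s}$ are the Schatten equations of \cite[Theorem~5.2]{CCLSV}, while $N_{3,1}$, $N_{2,s}$ and $N_{3,s}$ are the three cases of \cite[Theorem~5.8]{CCLSV}. We first check that all of them are weakly norming, by a condensed form of the subdivision argument in \cite[Section~5]{CCLSV}.

\begin{proposition}\label{prop:examples}
The system $N_{3,1}$ and the systems $N_{d,s}$ with $s$ even are weakly norming.
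\end{proposition}

\begin{proof}
All rows sum to zero, so we need only verify \eqref{eq:holder} for non-negative functions. Let $B=N_{d,1}$. For $d=1,2,3$, the functional $t_B(g_1,\dots,g_d)$ equals $g_1(0)$, $g_1(0)g_2(0)$ and $\EE_x\, g_1(x)g_2(x)g_3(x)$, respectively. So $B$ satisfies \eqref{eq:holder}, trivially for $d\le 2$ and by H\"older's inequality for $d=3$.

Now let $N=N_{d,s}$ with $s$ even. For $f\ge0$, let $f^\circ\geq0$ be the convolution of $s/2$ copies of $f$ and $s/2$ copies of $x\mapsto f(-x)$, normalised so that its Fourier transform is $|\ft f|^s$. By \eqref{eq:fourier}, $t_N(f)=t_B(f^\circ)$. Assign a function $f_{ij}\ge0$ to the $j$th variable of the $i$th block. Using \eqref{eq:fourier}, H\"older's inequality with $s$ factors and then \eqref{eq:holder} for $B$, we get
\begin{align*}
t_N(f_{11},\dots,f_{ds})&\le\sum_A\prod_{j=1}^s\prod_{i=1}^d|\ft{f_{ij}}(Av_i)|
\le\prod_{j=1}^s\Big(\sum_A\prod_{i=1}^d|\ft{f_{ij}}(Av_i)|^s\Big)^{1/s}\\
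&=\prod_{j=1}^s t_B(f_{1j}^\circ,\dots,f_{dj}^\circ)^{1/s}
\le\prod_{i,j}t_B(f_{ij}^\circ)^{1/(ds)}=\prod_{i,j}\|f_{ij}\|_N.\qedhere
\end{align*}
\end{proof}

The converse rests on two lemmas. In both we take $n=m$, so that the columns of $L$ are themselves frequencies, and we follow the term $A=I$ of \eqref{eq:fourier}. The first is proved by changing the signs of some Fourier coefficients, a device used for Sidorenko equations by Fox, Pham and Zhao~\cite{FPZ21}.

\begin{lemma}\label{lem:even}
Let $L$ be a weakly norming $m\times k$ system. If a line $\ell\subseteq\F_q^m$ contains exactly $s\ge2$ non-zero columns of $L$, counted with multiplicity, then $s$ is even.
\end{lemma}

\begin{proof}
Suppose that $c_1,c_2\in\ell\setminus\{0\}$. Define positive functions $f$ and $g$ on $\F_q^m$ as follows. Let $\ft f(0)=1$ and $\ft f(\xi)=q^{-m}$ for $\xi\ne0$, and obtain $\ft g$ from $\ft f$ by changing the sign on $\ell\setminus\{0\}$. For every $A$, either both or neither of $Ac_1$ and $Ac_2$ lie in $\ell\setminus\{0\}$. So \eqref{eq:fourier} and \eqref{eq:holder} give
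\[
t_L(f)=t_L(g,g,f,\dots,f)\le t_L(g)^{2/k}\,t_L(f)^{1-2/k},
\]
whence $t_L(f)\le t_L(g)$. However, every term in the expansion \eqref{eq:fourier} of $t_L(f)$ is positive, and the corresponding term for $t_L(g)$ is the same up to sign. All of these signs must therefore be positive. The sign at $A=I$ is $(-1)^s$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $L$ be a weakly norming $2\times k$ system whose columns are non-zero and lie on distinct lines $\ell_1,\dots,\ell_d$, with $s\geq1$ columns on each. Then $d\le3$.
\end{lemma}

\begin{proof}
Suppose that $d\ge4$. Let $\e=q^{-2}$ and $0<\eta\le\e$, write $\ell_i^*=\ell_i\setminus\{0\}$ and define positive functions $f,g_1,g_2$ on $\F_q^2$ by
\[
\ft f=\one_{\{0\}}+\e\,\one_{\ell_3^*\cup\dots\cup\ell_d^*},\qquad
\ft{g_1}=\ft f+\eta\,\one_{\ell_1^*},\qquad \ft{g_2}=\ft f+\eta\,\one_{\ell_2^*}.
\]
Let $h_j$ be $g_1$ if $c_j\in\ell_1$, $g_2$ if $c_j\in\ell_2$ and $f$ otherwise. Since $\ft{h_j}\ge\ft f\ge0$, no term of \eqref{eq:fourier} decreases when we pass from $t_L(f)$ to $t_L(h_1,\dots,h_k)$. The term $A=I$ rises from $0$ to $\e^{(d-2)s}\eta^{2s}$, so
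\[
t_L(h_1,\dots,h_k)\ge t_L(f)+\e^{(d-2)s}\eta^{2s}.
\]

Next, compare the expansions of $t_L(g_i)$ and $t_L(f)$ for $i\in\{1,2\}$. If $A$ is invertible, then the vectors $Ac_j$ span $d$ distinct lines. As $\ft{g_i}$ and $\ft f$ are supported on only $d-1$ lines, both terms vanish. If $A$ is singular, then the two terms agree unless the image of $A$ is $\ell_i$. In that case the kernel of $A$ is a line, so at least $(d-1)s\ge3s$ of the vectors $Ac_j$ lie in $\ell_i^*$, and the term for $g_i$ is at most $\eta^{3s}$. There are $q^4$ matrices $A$, so $t_L(g_i)\le t_L(f)+q^4\eta^{3s}$. By \eqref{eq:holder},
\[
t_L(h_1,\dots,h_k)\le\max_j t_L(h_j)\le t_L(f)+q^4\eta^{3s}.
\]
For small $\eta$, the two bounds on $t_L(h_1,\dots,h_k)$ are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The listed systems are weakly norming by Proposition~\ref{prop:examples}. Conversely, let $L$ be weakly norming of rank $m\in\{1,2\}$. Permuting the columns by an automorphism $\pi$ preserves the kernel, so there is an invertible matrix $P$ with $c_{\pi(j)}=Pc_j$ for all $j$. Theorem~\ref{thm:trans} therefore shows that no column is zero and that each of the $d$ lines spanned by the columns contains the same number $s$ of them.

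If $m=1$, then $d=1$. If $m=2$, then $d\in\{2,3\}$ by Lemma~\ref{lem:three}. Any three distinct lines in $\F_q^2$ are spanned by three vectors that sum to zero. Hence, in each case, row operations take our lines to those spanned by $v_1,\dots,v_d$, and after reordering the columns $L$ is a rescaling of $N_{d,s}$. By Lemma~\ref{lem:even}, $s$ is even or $s=1$. If $s=1$ and $d\le2$, then $k=m$ and $t_L(f)=f(0)^k$, which does not give a norm. In all other cases $N_{d,s}$ is on the list, so it is weakly norming, and $L$ is isomorphic to it by Corollary~\ref{cor:rescale}.

It remains to decide which of the listed systems are norming, for which we use the same test functions as~\cite{CCLSV}. If $d\le2$ and $s$ is even, then \eqref{eq:fourier} gives $\|f\|_{N_{d,s}}=(\sum_\xi|\ft f(\xi)|^s)^{1/s}$, which is a norm. Now take $G=\F_q$. The system $N_{3,1}$ is not norming, as its functional vanishes at $\one_{\{0\}}-\one_{\{1\}}$. For $N=N_{3,s}$ with $s$ even, let $\ft f$ be the indicator function of $D=\{1,-1\}$. By \eqref{eq:fourier}, $t_N(f)$ counts the triples in $D^3$ with sum zero, so it is $2$ in characteristic three and $0$ otherwise. Putting $f$ on the first two blocks and the constant $1$ on the third gives
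\[
t_N(f,\dots,f,1,\dots,1)=\sum_\xi|\ft f(\xi)|^{2s}=|D|>t_N(f)^{2/3}.
\]
This violates \eqref{eq:holder}, so $N$ is not norming.
\end{proof}

\begin{remark}
Lemma~\ref{lem:three} also disposes of a case that the proof of \cite[Theorem~5.8]{CCLSV}, in the version cited here, appears to pass over. Let the columns of $L$ be the eight non-zero vectors of $\F_3^2$. This system has a transitive automorphism group, and each of its non-zero equations has three coefficients equal to $1$, three equal to $-1$ and two equal to $0$. The supports of two independent equations meet in four places, so no non-zero equation vanishes on their intersection, although the argument in~\cite{CCLSV} uses such an equation. Here $d=4$, so $L$ is not weakly norming and the statement of the theorem is unaffected.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:trans}, Corollary~\ref{cor:rescale} and Lemma~\ref{lem:even} hold in every rank. Together they show that a weakly norming system of rank $m\geq1$ is determined up to isomorphism by the set of points that its columns define in the projective space of $\F_q^m$, along with their common multiplicity. This set is a single orbit of a group of projective transformations, and the multiplicity is either $1$ or even. The problem of classifying the systems of rank three, posed in~\cite{CCLSV}, is thus a question about which orbits in the projective plane can occur, and with which multiplicities. We do not answer it here.

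\end{document}
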